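\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\NN}{\mathcal N}
\newcommand{\RR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\Ub}{\overline U}
\newcommand{\Fb}{\overline F}
\newcommand{\gb}{\overline g}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\adj}{adj}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Pairings with vector-valued maps]{On the semicontinuity and relaxation of pairings\\ with vector-valued maps}
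\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Serrin's theorem, noncoercive integrals, chain rule, conservation laws, relaxation}
\subjclass[2020]{49J45, 35F50}

\begin{abstract}
Serrin's lower semicontinuity theorem for noncoercive integrals is known to fail for vector-valued maps. We find what replaces it for convex functions of a pairing $\sum_i b^i(x,u)\partial_iu$ with smooth coefficients and nondegenerate underdetermined symbol. We give necessary and sufficient conditions for $L^1$ lower semicontinuity and explicit formulas for the relaxed functional, for both linear and superlinear growth. The relaxation retains exactly those components of the pairing which an integrating factor turns into the divergence of a composite function. Thus the chain rule for the divergence, the usual tool for proving semicontinuity, is the only reason for it.
\end{abstract}

\maketitle

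\section{Introduction}

This paper characterizes the lower semicontinuity, with respect to $L^1$ convergence, and computes the relaxation of integrals of the form
\begin{equation}\label{f:F}
F(u)=\int_\Omega g(x,u,\PP u)\,dx,\qquad \PP u:=\sum_{i=1}^N b^i(x,u)\,\partial_iu .
\end{equation}
Here $\Omega\subset\R^N$, $N\ge2$, the map $u$ takes values in a bounded convex set $\Ub\subset\R^m$, the $b^i$ are $k\times m$ matrices with $k<m$, and $g(x,z,\cdot)$ is convex and coercive. As in the scalar theory, we call $\PP u$ the \emph{pairing} of $b(\cdot,u)$ and $Du$. The energy controls only $k$ of the $mN$ derivatives of $u$, and which ones it controls depends on $u$ itself.

\smallskip
\noindent\emph{The problem.}
Suppose that a row vector $\Lambda(x,z)$ satisfies $\Lambda b^i=\partial_zB^i$ for some field $B=(B^1,\dots,B^N)$. The chain rule gives
\begin{equation}\label{f:chain}
\Lambda(x,u)\,\PP u=\Div\big(B(x,u)\big)-(\Div_xB)(x,u).
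\end{equation}
We call $\Lambda$ a \emph{multiplier} and \eqref{f:chain} a \emph{conservation law}. The right-hand side passes to the limit without any bound on the gradients, so conservation laws produce lower semicontinuous functionals. For scalar $u$ every $\Lambda$ is a multiplier. For vector-valued $u$ there may be none. We ask what survives in the limit in that case, and more generally whether anything other than \eqref{f:chain} can make $F$ lower semicontinuous.

\smallskip
\noindent\emph{Earlier work.}
Serrin \cite{Ser} proved that, for scalar $u$, the integral of a smooth nonnegative $f(x,u,\nabla u)$, convex in the gradient, is $L^1$ lower semicontinuous without any coercivity. The regularity assumptions were later weakened in \cite{GM} and, by means of \eqref{f:chain}, in \cite{DL,DFV}. Nonlinear versions of Anzellotti's pairing \cite{Anz} were identified with relaxed functionals by Crasta and De Cicco \cite{CD} and, for divergence-measure fields, by Crasta, De Cicco and Malusa \cite{CDM}. The last paper, which is our starting point, closes with the problem of relaxing $\int|b(x,u)\cdot\nabla u|$, where the modulus prevents an integration by parts.

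All of this concerns scalar functions. Eisen \cite{Eis} showed that Serrin's theorem is false for vector-valued maps, and \v Cern\'y and Mal\'y \cite{CM} showed that strict convexity does not restore it. The general positive results for integrands depending on $u$ \cite{FM1,FL,RS} require coercivity in the whole gradient, at least locally or up to a scalar weight. The theory of $\mathcal A$-quasiconvexity \cite{FM2,GR} deals with operators whose coefficients do not depend on $u$. We know of no earlier characterization of semicontinuity, and no relaxation formula, for \eqref{f:F}.

\smallskip
\noindent\emph{Description of the results.}
Our basic assumption is that the symbol $\sum_i\nu_ib^i$ has rank $k$ for all nonzero $\nu$ in the complexification of some plane. This holds for generic matrices whenever $k<m$. For $k=1$ it says that $b^1,\dots,b^N$ are not all parallel. For each $x$, the multipliers then form a vector space $\mathcal C_x$ of dimension $r(x)\le k$, which is found by solving a linear ordinary differential equation.

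Let $g$ have linear growth, with recession function $g^\infty$ and conjugate $g^*$. Our main result (Theorem \ref{t:rel1}) is that the relaxation of $F$ on $W^{1,1}$ is
\begin{equation}\label{f:main}
\Fb(u)=\int_\Omega\ \sup_{\Lambda\in\mathcal K_x}\big\{\Lambda(u)\,\PP u-g^*(x,u,\Lambda(u))\big\}\,dx,
\end{equation}
where $\mathcal K_x$ consists of the $\Lambda\in\mathcal C_x$ such that $\Lambda(z)q\le g^\infty(x,z,q)$ for all $z$ and $q$. We need $r$ to be locally constant outside a null set, which is automatic if $b$ is analytic or independent of $x$. With no assumption on $r$, we prove that $F$ is lower semicontinuous if and only if $r\equiv k$ and $g^\infty$ does not depend on $z$ once the pairing is written in divergence form (Theorem \ref{t:lsc1}). In particular, if there are no multipliers, the relaxation of $\int|\PP u|$ is identically zero.

For superlinear growth we assume that the symbol has rank $k$ for every nonzero complex $\nu$. Then $F$ is lower semicontinuous on all balls if and only if $r\equiv k$ (Theorem \ref{t:lscp}). Under a constant rank condition, the relaxation is obtained by minimizing $g$ over the nonconservative components of $\PP u$ (Theorem \ref{t:relp}). The recovery sequences are exact solutions of a prescribed system: a smooth map is a uniform limit of smooth solutions of $\PP w=f$ if and only if it satisfies the conservation laws of that system (Theorem \ref{t:approx}).

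The difficulty lies in the upper bounds. For linear growth, we move the pairing into thin layers where $u$ takes other values. The least cost attainable in this way is invariant under a family of flows. We show that this invariance produces a metric connection without torsion, that the connection is flat, and that its parallel sections are multipliers. For superlinear growth thin layers are too expensive, and we use small periodic oscillations instead.

Some ingredients of the second construction are borrowed. Its model is the orbit theorem of Chow, Rashevskii and Sussmann \cite{Sus}, which corresponds to $N=1$. The use of parity comes from Coron's return method \cite{Cor}, and the Taylor normal form is in the spirit of \cite{RoS}. The idea of working near a solution at which the linearized operator is onto is central in Gromov's treatment of underdetermined equations \cite[\S2.3]{Gro}.

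Our coefficients are smooth and our limits are Sobolev maps. We do not address the scalar conjecture of \cite{CDM} on $BV$ functions with jumps.

\smallskip
\noindent\emph{Plan of the paper.}
Section \ref{s:prel} collects the algebra, and Section \ref{s:ass} contains the assumptions and the structure of the multipliers. The two constructions are carried out in Sections \ref{s:layers} and \ref{s:approx}. They are applied to semicontinuity in Section \ref{s:sc} and to relaxation in Section \ref{s:rel}.

\section{Notation and preliminary results}\label{s:prel}

Vectors are columns, covectors are rows, and repeated indices $i,j$ of space variables are summed. A matrix with $m$ columns is also regarded as a vector-valued $1$-form on $\R^m$. The exterior derivative $d$ acts only on the variable $z\in\R^m$. Matrix-valued forms are multiplied in the usual way; for instance $(\theta\wedge A)(X,X')=\theta(X)AX'-\theta(X')AX$. For any tuple $(A^i)$ we write $A^\nu=\nu_iA^i$.

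\subsection{Nondegenerate symbols}
A tuple $A^1,\dots,A^n\in\R^{k\times m}$, $n\ge2$, is \emph{nondegenerate} if $A^\nu$ has rank $k$ for every $\nu\in\C^n\setminus\{0\}$. For real $\nu\ne0$ we set $W_\nu=\ker A^\nu\subset\R^m$.

\begin{lemma}\label{l:alg}
Let $(A^i)$ be nondegenerate.
\begin{itemize}
\item[(i)] If covectors $C^i$ are such that $C^\nu$ vanishes on $W_\nu$ for all $\nu$, then $C^i=\lambda A^i$ for one row $\lambda\in\R^k$.
\item[(ii)] The spaces $W_\nu$ span $\R^m$.
\item[(iii)] If $2$-forms $\beta^i$ are such that $\beta^\nu$ vanishes on $W_\nu\times W_\nu$ for all $\nu$, then $\beta^i=\theta\wedge A^i$ for a unique row-valued $1$-form $\theta$.
\end{itemize}
\end{lemma}

\begin{proof}
The complex kernels form a holomorphic bundle $\mathcal W$ over $\mathbb{CP}^{n-1}$, and the vanishing conditions extend to complex $\nu$ by analytic continuation. In (i) we have $C^\nu=\lambda(\nu)A^\nu$, where $\lambda$ is holomorphic on $\mathbb{CP}^{n-1}$, hence constant.

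The sequence $0\to\mathcal O(-1)^k\to\mathcal O^m\to\mathcal W^*\to0$ is exact, and $H^0(\mathcal O(-1))=H^1(\mathcal O(-1))=0$. So every holomorphic section of $\mathcal W^*$ is the restriction of a unique constant covector. The uniqueness gives (ii).

In (iii), for $a\in W_\nu$ we can write $\beta^\nu(a,\cdot)=\theta_\nu(a)A^\nu$. The components of $\theta_\nu$ are holomorphic sections of $\mathcal W^*$, so $\theta_\nu$ is the restriction of a constant real $\theta$. The forms $\tilde\beta^i=\beta^i-\theta\wedge A^i$ satisfy $\tilde\beta^\nu(a,\cdot)=0$ for $a\in W_\nu$. By (i), $\tilde\beta^i(X,\cdot)=\tilde\theta(X)A^i$ with $\tilde\theta$ linear. Then $\tilde\theta$ vanishes on every $W_\nu$, and $\tilde\beta=0$ by (ii). Likewise, $\theta\wedge A^i=0$ for all $i$ forces $\theta$ to vanish on every $W_\nu$, so $\theta=0$.
\end{proof}

The next fact is the classical uniqueness of the Levi-Civita connection.

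\begin{lemma}\label{l:LC}
Let $\omega$ be an $\R^\ell$-valued $1$-form with independent components, and let $\Gamma$ be a $1$-form with values in the skew $\ell\times\ell$ matrices. If $\Gamma\wedge\omega=0$, then $\Gamma=0$.
\end{lemma}

\begin{proof}
By Cartan's lemma, $\Gamma_{ab}=\sum_c\Gamma_{abc}\,\omega_c$ with $\Gamma_{abc}$ symmetric in $b,c$. An array which is also skew in $a,b$ vanishes.
\end{proof}

\subsection{Polynomial forms}
Let $(A^1,\dots,A^N)$ be nondegenerate. As in \cite{Rai}, consider
\[
S(\nu)=\det\big(A^\nu(A^\nu)^T\big)I-(A^\nu)^T\adj\big(A^\nu(A^\nu)^T\big)A^\nu .
\]
This polynomial is homogeneous of degree $2k$. For real $\nu\neq0$ it is a positive multiple of the orthogonal projection onto $W_\nu$. So the operator $S=S(\partial)$ is formally self-adjoint, preserves evenness, and satisfies $A^i\partial_iS=0$. For a tuple $R=(R^i)$ of $2$-forms on $\R^m$ with polynomial coefficients and a map $v\colon\R^N\to\R^m$, define the covector field
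\[
\EE_R(v)=R^i(v)(\cdot,\partial_iv).
\]

\begin{lemma}\label{l:poly}
If $S\big(\EE_R(S\psi)^T\big)=0$ for every $\psi\in C^\infty(\R^N;\R^m)$, then $R^i=d\Lambda\wedge A^i$ for a polynomial row $\Lambda$.
\end{lemma}

\begin{proof}
The range of $S$ contains $a\,\varphi(\nu\cdot y)$ for $a\in W_\nu$ and smooth $\varphi$. By Lemma \ref{l:alg}(ii) it contains the constants. Take $v=z+s\,a\,e^{\nu\cdot y}$ and differentiate at $s=0$. This shows that $R^\nu(z)$ vanishes on $W_\nu\times W_\nu$. Hence $R^i=\theta\wedge A^i$, where $\theta$ has polynomial coefficients, and $\EE_R(v)=-\theta(v)(\partial_iv)A^i$ on the range of $S$.

Now let $\nu,\nu'$ be independent, $a\in W_\nu$, $a'\in W_{\nu'}$, and take
\[
v=z+s\,a\,e^{\alpha\nu\cdot y}+t\,a'e^{\alpha'\nu'\cdot y}.
\]
Put $\lambda=(\partial_{a'}\theta)(a)$ and $\lambda'=(\partial_a\theta)(a')$, evaluated at $z$. The coefficient of $st$ shows that $\alpha\lambda A^\nu+\alpha'\lambda'A^{\nu'}$ vanishes on $W_{\alpha\nu+\alpha'\nu'}$ for all $(\alpha,\alpha')\ne0$. Lemma \ref{l:alg}(i), applied to the pair $(A^\nu,A^{\nu'})$, gives $\lambda=\lambda'$, that is, $d\theta(a,a')=0$. By continuity this also holds for parallel $\nu,\nu'$. Thus $d\theta=0$ by Lemma \ref{l:alg}(ii), and $\theta=d\Lambda$.
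\end{proof}

\section{Assumptions on the fields and conservation laws}\label{s:ass}

Throughout, $\Omega\subset\R^N$ is a bounded connected open set with smooth boundary, $U\subset\R^m$ is a bounded convex open set, and $b^i\in C^\infty(\R^N\times\R^m;\R^{k\times m})$. We always assume the first of the following conditions, and the second only where stated.
\begin{itemize}
\item[(b1)] For every $(x,z)\in\Ob\times\Ub$ there are $\nu_0,\nu_1\in\R^N$ such that the pair $(b^{\nu_0}(x,z),b^{\nu_1}(x,z))$ is nondegenerate.
\item[(b2)] For every $(x,z)\in\Ob\times\Ub$ the tuple $(b^1(x,z),\dots,b^N(x,z))$ is nondegenerate.
\end{itemize}

\begin{remark}
Nondegeneracy is an open condition, and the matrices of rank less than $k$ have codimension $m-k+1$. Hence a generic tuple of matrices satisfies (b1) if $m>k$, and (b2) if $m\ge k+N-1$. For $N=2$ the two conditions coincide.
\end{remark}

On the integrand we assume the following, for some $p\in[1,\infty)$.
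\begin{itemize}
\item[(g)] The function $g\colon\Ob\times\Ub\times\R^k\to[0,\infty)$ is continuous and convex in the last variable, and $c|q|^p-C\le g(x,z,q)\le C(1+|q|^p)$ with $c>0$. If $p=1$, the function $g^\infty(x,z,q)=\lim_{t\to\infty}g(x,z,tq)/t$ is continuous.
\end{itemize}
The functional $F$ is defined by \eqref{f:F} on $W^{1,1}(\Omega;\Ub)$, and
\[
\Fb(u):=\inf\Big\{\liminf_nF(u_n):\ u_n\in W^{1,1}(\Omega;\Ub),\ u_n\to u\text{ in }L^1\Big\}.
\]
The class $\mathcal S:=C^\infty(\Ob;U)$ is dense in $W^{1,p}(\Omega;\Ub)$: extend by reflection, mollify, and contract towards a point of $U$.

\begin{definition}
A \emph{multiplier at $x$} is a smooth function $\Lambda$ on an open subset of $U$, with values in the rows of length $k$, such that $d(\Lambda b^i(x,\cdot))=0$ for all $i$. We denote by $\mathcal C_x$ the space of those defined on all of $U$. We set $r(x)=\dim\mathcal C_x$, and denote by $\Omega_0$ the open subset of $\Omega$ where $r$ is locally constant.
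\end{definition}

By Lemma \ref{l:alg}(iii), the map $\theta\mapsto(\theta\wedge b^i)_i$ is injective. Applying its least-squares left inverse to $d\Lambda\wedge b^i=-\Lambda\,db^i$, we see that every multiplier solves
\begin{equation}\label{f:ode}
d\Lambda=\Lambda\Theta ,
\end{equation}
where $\Theta$ is a matrix-valued $1$-form, smooth near $\Ob\times\Ub$. So a multiplier on a connected set is determined by its value at one point, and $r\le k$.

Fix $z_*\in U$ and integrate \eqref{f:ode} along the segments issuing from $z_*$. This gives a smooth invertible matrix $Y(x,z)$ such that $\Lambda=\Lambda(z_*)Y(x,\cdot)$ for all $\Lambda\in\mathcal C_x$. The rows $\lambda$ with $\lambda Y(x,\cdot)\in\mathcal C_x$ form the kernel of the quadratic form
\begin{equation}\label{f:gram}
\lambda\mapsto\sum_i\int_U|\lambda\,d(Yb^i)(x,z)|^2\,dz .
\end{equation}
This form is smooth in $x$, and analytic if $b$ is. In particular, $|\Omega\setminus\Omega_0|=0$ if $b$ is analytic or independent of $x$. Let $\pi_x$ be the orthogonal projection onto the kernel, and put
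\[
L(x,z):=\pi_xY(x,z).
\]
The matrix $L$ is smooth on $\Omega_0\times\Ub$, and its rows span $\mathcal C_x$.

\begin{lemma}\label{l:cont}
If $u_n,u\in W^{1,1}(\Omega;\Ub)$ and $u_n\to u$ in $L^1$, then $L(x,u_n)\PP u_n\to L(x,u)\PP u$ in the sense of distributions in $\Omega_0$.
\end{lemma}

\begin{proof}
Since $U$ is convex, $Lb^i=\partial_zB^i$ with $B^i$ smooth on $\Omega_0\times\Ub$. Apply \eqref{f:chain}.
\end{proof}

We also need a pointwise version of $\mathcal C_x$. Let $\mathcal I$ be the smallest family of $\R^k$-valued functions of $(x,z)$ which contains the columns of the coefficients of
\[
db^i+\Theta\wedge b^i\quad(i=1,\dots,N),\qquad d\Theta+\Theta\wedge\Theta ,
\]
and is stable under the operators $\nabla_\alpha=\partial_{z_\alpha}+\Theta(e_\alpha)$. Its elements play the role of iterated Lie brackets. Define
\[
E(x,z):=\{\lambda:\ \lambda\,\tau(x,z)=0\text{ for all }\tau\in\mathcal I\},
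\]
and let $\Pi(x,z)$ be the orthogonal projection onto $E(x,z)$. The dimension of $E$ is upper semicontinuous.

\begin{lemma}\label{l:E}
\begin{itemize}
\item[(i)] If $\Lambda$ is a multiplier at $x$, or a formal power series at $z$ solving $d(\Lambda b^i)=0$, then $\Lambda(z)\in E(x,z)$.
\item[(ii)] If $\dim E(x,\cdot)$ is constant on $U$, then $E(x,z)=\{\Lambda(z):\Lambda\in\mathcal C_x\}$ for $z\in U$. This is always the case when $b$ is analytic in $z$.
\end{itemize}
\end{lemma}

\begin{proof}
Solutions of \eqref{f:ode} satisfy $\partial_{z_\alpha}(\Lambda\tau)=\Lambda\nabla_\alpha\tau$, and multipliers annihilate the generators of $\mathcal I$. This proves (i).

If the dimension is constant, $E(x,\cdot)$ is a smooth bundle. The connection $\Lambda\mapsto d\Lambda-\Lambda\Theta$ preserves it, because $\mathcal I$ is stable under $\nabla_\alpha$. The curvature $-\Lambda(d\Theta+\Theta\wedge\Theta)$ vanishes on it. So every element of $E(x,z)$ extends to a parallel section over $U$, for which $d(\Lambda b^i)=\Lambda(db^i+\Theta\wedge b^i)=0$.

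In the analytic case, transport $\lambda\in E(x,z)$ along a segment by \eqref{f:ode}. For $\tau\in\mathcal I$, the analytic function $\Lambda\tau$ vanishes to infinite order at $z$, hence identically. Thus $\dim E(x,\cdot)$ is constant.
\end{proof}

\section{Transport of the pairing along thin layers}\label{s:layers}

In this section $p=1$. We define
\begin{gather*}
\mathcal K_x:=\{\Lambda\in\mathcal C_x:\ \Lambda(z)q\le g^\infty(x,z,q)\text{ for all }z\in U,\ q\in\R^k\},\\
\gamma(x,z,q):=\max_{\Lambda\in\mathcal K_x}\Lambda(z)q,
\end{gather*}
and
\begin{equation}\label{f:gbar}
\begin{split}
\gb(x,z,q)&:=\inf_{q'\in\R^k}\{g(x,z,q-q')+\gamma(x,z,q')\}\\
&\phantom{:}=\sup_{\Lambda\in\mathcal K_x}\{\Lambda(z)q-g^*(x,z,\Lambda(z))\}.
\end{split}
\end{equation}
The equality holds because the conjugate of an infimal convolution is the sum of the conjugates. By \eqref{f:gram}, the set of pairs $(x,\lambda)$ with $\lambda Y(x,\cdot)\in\mathcal K_x$ is compact. So $\gamma$ and $\gb$ are upper semicontinuous, and $\gamma$ is continuous in $(z,q)$. Our aim is the following bound.

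\begin{theorem}\label{t:upper}
For every $u\in W^{1,1}(\Omega;\Ub)$ we have $\Fb(u)\le\int_\Omega\gb(x,u,\PP u)\,dx$.
\end{theorem}

For $u\in\mathcal S$ and $q\in L^1(\Omega;\R^k)$, the cost of removing $q$ from $\PP u$ is
\[
\RR(u,q):=\inf\Big\{\liminf_n\int_\Omega g^\infty(x,u_n,\PP u_n-\PP u+q)\,dx:\ u_n\in\mathcal S,\ u_n\to u\text{ in }L^1\Big\}.
\]
By a diagonal argument,
\begin{equation}\label{f:diag}
\RR(u,q)\le\liminf_n\RR(u_n,\PP u_n-\PP u+q)\qquad\text{if }u_n\in\mathcal S,\ u_n\to u\text{ in }L^1.
\end{equation}
Call a function $h$ on $\Omega\times U\times\R^k$ \emph{admissible} if it is upper semicontinuous and sublinear in $q$, satisfies $0\le h\le g^\infty$, and
\[
\RR(u,q)\le\int_\Omega h(x,u,q)\,dx\qquad\text{for all }u\in\mathcal S,\ q\in L^1(\Omega;\R^k).
\]
Clearly $g^\infty$ is admissible.

A \emph{$\nu$-flow} is the flow $\Phi_t(x,\cdot)$, in the variable $z$, of a field $X\in C_c^\infty(\Omega\times U;\R^m)$ with $b^\nu X=0$. We write $\Phi_t^*b^\nu=b^\nu(x,\Phi_t)D_z\Phi_t$. With each $\nu$-flow we associate the operation
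\[
(\mathcal Th)(x,z,q):=\inf_{\zeta\in\R^m}\Big\{h\big(x,z,q-b^\nu(x,z)\zeta\big)+h\big(x,\Phi_1(x,z),(\Phi_1^*b^\nu)(x,z)\zeta\big)\Big\}.
\]

\begin{lemma}\label{l:layer}
If $h$ is admissible, then $\mathcal Th$ is admissible and $\mathcal Th\le h$.
\end{lemma}

\begin{proof}
Only the bound on $\RR$ needs a proof. Fix $u\in\mathcal S$, $q\in L^1$, $\zeta\in C^\infty(\Ob;\R^m)$ and $\tau\in(0,1)$. Choose smooth $1$-periodic functions $s,\rho,\sigma$ such that $0\le s\le1$, the set $\{s\ne0\}$ has density at most $\tau$, $\rho\ge0$ has mean one and is supported in $\{s=1\}$, and $\sigma'=\rho-1$. Evaluate them at $n\nu\cdot x$ and set
\[
u_n=\Phi_s\big(x,u+n^{-1}\sigma\zeta\big).
\]
For large $n$ we have $u_n\in\mathcal S$, and $\limsup_n\|u_n-u\|_{L^1}\le C\tau$. Moreover
\[
\partial_iu_n=n\nu_is'X(x,u_n)+\partial_{x_i}\Phi_s+D_z\Phi_s\big(\partial_iu+\nu_i(\rho-1)\zeta+O(1/n)\big).
\]
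The first term does not contribute to $\PP u_n$, since $b^\nu X=0$. Up to errors which tend to zero uniformly as $n\to\infty$, we obtain
\[
\PP u_n=\begin{cases}\PP u-b^\nu(x,u)\zeta&\text{where }s=0,\\
\rho\,(\Phi_1^*b^\nu)(x,u)\zeta+O(1)&\text{where }s\ne0,\end{cases}
\]
with $O(1)$ bounded independently of $\tau$.

The functions
\[
h_j(x,z,q)=\sup_{x',z'}\big(1-j|(x,z)-(x',z')|\big)^+h(x',z',q)
\]
are continuous, sublinear in $q$, bounded by $C|q|$, and decrease to $h$. Averaging the periodic factors gives
\begin{multline*}
\limsup_n\int_\Omega h_j(x,u_n,\PP u_n-\PP u+q)\,dx\\
\le\int_\Omega\Big[h_j(x,u,q-b^\nu\zeta)+h_j\big(x,\Phi_1(x,u),(\Phi_1^*b^\nu)\zeta\big)\Big]dx+C\tau .
\end{multline*}
The integral on the left bounds $\RR(u_n,\PP u_n-\PP u+q)$. Let $\tau\to0$ along a diagonal sequence, use \eqref{f:diag}, and then let $j\to\infty$. We find that $\RR(u,q)$ is at most the integral on the right, with $h$ in place of $h_j$.

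Since $h$ is uniformly Lipschitz in $q$, this extends to $\zeta\in L^1$. Finally, choose $\zeta(x)$ optimally among the first $l$ points of a dense sequence in $\R^m$, and let $l\to\infty$.
\end{proof}

Let $h_*$ be the infimum of all the functions obtained from $g^\infty$ by finitely many operations $\mathcal T$. The operations preserve order and decrease functions, so this family is directed downwards. Its members are upper semicontinuous, so by Lindel\"of's theorem $h_*$ is the limit of a decreasing sequence of them. Hence $h_*$ is admissible, and $\mathcal Th_*=h_*$ for every $\mathcal T$. Taking $q=b^\nu\zeta$ and using the fields $\pm tX$, we get
\begin{equation}\label{f:inv}
h_*\big(x,z,b^\nu(x,z)\zeta\big)=h_*\big(x,\Phi_t(x,z),(\Phi_t^*b^\nu)(x,z)\zeta\big)
\end{equation}
for every $\nu$-flow. We now show that this invariance can only come from conservation laws.

\begin{proposition}\label{p:rigid}
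We have $h_*\le\gamma$.
\end{proposition}

\begin{proof}
Fix $x\in\Omega$ and omit it from the notation. Let $K(z)$ be the compact convex set of rows whose support function is $h_*(z,\cdot)$. It contains $0$, and \eqref{f:inv} reads
\begin{equation}\label{f:invK}
K(\Phi_t(z))\,(\Phi_t^*b^\nu)(z)=K(z)\,b^\nu(z).
\end{equation}
Fix $z_0\in U$ and take $\nu_0,\nu_1$ as in (b1). We work in a small ball around $z_0$, and with the planes $H$ spanned by $\nu_0$ and a vector close to $\nu_1$. On these planes the symbol is nondegenerate. If $\nu\in H\setminus\{0\}$, every $a\in\ker b^\nu(z)$ is the velocity at $z$ of a $\nu$-flow: project $a$ onto $\ker b^\nu$ at nearby points and multiply by a cutoff.

\emph{Step 1: the sets $K(z)$ are linear images of one set.}
If $b^\nu(z)$ is onto and $t$ is small, multiply \eqref{f:invK} by the least-squares right inverse of $\Phi_t^*b^\nu$. This shows that $K(\Phi_t(z))$ is the image of $K(z)$ under a matrix which is close to the identity and smooth in $(t,z)$. By Lemma \ref{l:alg}(ii), there are $m$ such flows with independent velocities at $z_0$, and their composition parametrizes a neighborhood of $z_0$. There we obtain
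\[
K(z)=K_0P(z),
\]
where $K_0$ is a compact convex set containing $0$ and spanning $\R^\ell$, and $P$ is a smooth $\ell\times k$ matrix of rank $\ell$. If $\ell=0$, the conclusion of Step 3 below is trivial, so let $\ell\ge1$. The group $G=\{O\in GL(\ell):K_0O=K_0\}$ is compact. After a linear change of coordinates it consists of orthogonal matrices, and its Lie algebra $\mathfrak g$ of skew matrices.

\emph{Step 2: a connection without torsion.}
Put $\omega^i=Pb^i$. For $\nu\in H\setminus\{0\}$ and small $t$, \eqref{f:invK} gives $\Phi_t^*\omega^\nu=O_t\,\omega^\nu$ with $O_t(z)\in G$. We differentiate at $t=0$ and use Cartan's formula, recalling that $\omega^\nu(X)=0$:
\begin{equation}\label{f:bott}
d\omega^\nu(a,\cdot)\in\mathfrak g\,\omega^\nu\qquad\text{for all }a\in\ker b^\nu .
\end{equation}
In particular $d\omega^\nu$ vanishes on $\ker b^\nu\times\ker b^\nu$. By Lemma \ref{l:alg}(iii), applied to each row, $d\omega^\nu=\theta_H\wedge b^\nu$ for all $\nu\in H$. Then \eqref{f:bott} says that $\theta_H(a)\in\mathfrak gP$ for $a\in\ker b^\nu$, and these vectors span $\R^m$. So there is a $\mathfrak g$-valued $1$-form $\Gamma_H$ such that $d\omega^\nu=\Gamma_H\wedge\omega^\nu$ for $\nu\in H$.

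All our planes contain $\nu_0$. By Lemma \ref{l:LC}, the equation for $\nu=\nu_0$ already determines $\Gamma_H$, which is therefore smooth and independent of $H$. The planes cover an open subset of $\R^N$, so by linearity
\begin{equation}\label{f:str}
d\omega^i=\Gamma\wedge\omega^i,\qquad i=1,\dots,N.
\end{equation}

\emph{Step 3: the connection is flat.}
Let $\Xi=d\Gamma-\Gamma\wedge\Gamma$. Differentiating \eqref{f:str} gives $\Xi\wedge\omega^\nu=0$. For $\nu\in H\setminus\{0\}$, contraction with $a\in\ker b^\nu$ yields $\Xi(a,\cdot)\wedge\omega^\nu=0$, and so $\Xi(a,\cdot)=0$ by Lemma \ref{l:LC}. These vectors span $\R^m$, hence $\Xi=0$.

By the Frobenius theorem there is a $G$-valued function $O$ near $z_0$ with $dO=-O\Gamma$. By \eqref{f:str}, $d(O\omega^i)=0$. Thus the functions $\Lambda=\lambda OP$, $\lambda\in K_0$, are multipliers near $z_0$, and at each point $z$ their values fill exactly $K(z)$.

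\emph{Step 4: conclusion.}
By Step 3 and the uniqueness for \eqref{f:ode}, the germs of multipliers which take their values in the sets $K(z)$ form a covering space of $U$. Since $U$ is simply connected, every element of $K(z)$ is the value at $z$ of some $\Lambda\in\mathcal C_x$ with $\Lambda(z')\in K(z')$ for all $z'\in U$. As $h_*\le g^\infty$, this $\Lambda$ belongs to $\mathcal K_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:upper}]
Let $u\in\mathcal S$ and $q\in L^1$. By convexity,
\[
g(x,u_n,\PP u_n)\le g(x,u_n,\PP u-q)+g^\infty(x,u_n,\PP u_n-\PP u+q).
\]
Dominated convergence, the admissibility of $h_*$ and Proposition \ref{p:rigid} give
\[
\Fb(u)\le\int_\Omega\big[g(x,u,\PP u-q)+\gamma(x,u,q)\big]\,dx .
\]
The right-hand side is continuous under strong $W^{1,1}$ convergence of $u$, so the inequality holds on $W^{1,1}(\Omega;\Ub)$. We minimize over $q$ as at the end of Lemma \ref{l:layer}.
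\end{proof}

\section{Approximation by maps with prescribed pairing}\label{s:approx}

\begin{theorem}\label{t:approx}
Assume \textup{(b2)}. Let $f\in C^\infty(\Ob\times U;\R^k)$ and $u\in\mathcal S$, and let $\dim E$ be constant near the graph of $u$ in $\Ob\times U$. Then $u$ is a uniform limit of solutions $w\in\mathcal S$ of $\PP w=f(x,w)$ if and only if
\begin{equation}\label{f:compat}
\Pi(x,u)\big(\PP u-f(x,u)\big)=0\quad\text{in }\Omega .
\end{equation}
\end{theorem}

\begin{proof}
Taking $w-u$ as the unknown and modifying $b$ and $f$ accordingly, we may assume that $u=0$, that $U$ is a small ball centered at $z_*=0$, and that $\dim E$ is constant. By Lemma \ref{l:E}, $r$ is constant and $\pi_x=\Pi(x,0)$ is smooth on $\Ob$. Necessity follows from Lemma \ref{l:cont}.

Conversely, assume that $\pi_xf(x,0)=0$. We write $E_x=E(x,0)$, $\lambda^\perp=\lambda-\lambda\pi_x$ and $A^i=b^i(x,0)$, and denote by $S_x$ the corresponding operator of Section \ref{s:prel}. When taking adjoints we identify rows and columns. We use the Schauder and $H^s$ theory for strongly elliptic systems with Dirichlet or periodic conditions \cite[Chapter 6]{Mor}.

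\smallskip
\emph{Step 1: normal form.}
Among the $N$-tuples of $2$-forms with homogeneous coefficients of degree $j$, let $\NN_j(x)$ be the orthogonal complement of
\[
\{(d\Lambda\wedge A^i)_i:\ \Lambda\text{ a homogeneous polynomial row of degree }j+1\}.
\]
By Lemma \ref{l:alg}(iii), $\Lambda$ is determined by $(d\Lambda\wedge A^i)_i$, so $\NN_j$ is a smooth bundle. By induction on the degree, for each row $\lambda$ there is a unique formal series $\lambda M(x,z)=\lambda+O(|z|)$ such that, for every $j$, the term of degree $j$ of $(d(\lambda Mb^i))_i$ belongs to $\NN_j(x)$. Call this term $\lambda R_j(x)$. All coefficients are linear in $\lambda$ and smooth in $x$.

By this uniqueness and Lemma \ref{l:E}, $\lambda R_j(x)=0$ for all $j$ if and only if $\lambda\in E_x$, and in that case $\lambda M$ is the Taylor series of $\lambda Y$. Since $\dim E_x$ is constant and $\Ob$ is compact, there are $\ell$ and $c>0$ such that
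\begin{equation}\label{f:type}
\sum_{j\le\ell}|\lambda R_j(x)|\ge c|\lambda^\perp|\qquad\text{for all }x,\lambda .
\end{equation}
Truncate $M$ at degree $\ell+1$, and multiply $b$ and $f$ on the left by $\pi_xY+(I-\pi_x)M$. This matrix is the identity at $z=0$, so small solutions are not affected. From now on
\begin{equation}\label{f:normal}
\pi_x\,db^i=0,\qquad \lambda\,db^i=\sum_{j\le\ell}\lambda R^i_j+O\big(|z|^{\ell+1}|\lambda^\perp|\big).
\end{equation}

\smallskip
\emph{Step 2: choice of the oscillation.}
Let $\NN(x)=\bigoplus_{j\le\ell}\NN_j(x)$. By Lemma \ref{l:poly}, for each unit $R\in\NN(x)$ there is a germ $\psi$ such that $S_x(\EE_R(S_x\psi)^T)\neq0$ at its base point. This condition is open in $(x,R)$, so finitely many germs suffice. Translate them to distinct points of $(0,\frac12)^N$, and choose one smooth \emph{even} function $\psi$ on $\T^N=\R^N/\mathbb Z^N$ having all these germs.

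For a covector field $e$ on $Q=(0,1)^N$, put
\[
[e]_x=\sup\Big\{\int_Qe\,S_x\eta\,dy:\ \eta\in C_c^\infty(Q;\R^m),\ \|\eta\|_{C^{2k}}\le1\Big\}.
\]
By compactness,
\begin{equation}\label{f:univ}
[\EE_R(S_x\psi)]_x\ge c|R|\qquad\text{for all }x\in\Ob,\ R\in\NN(x).
\end{equation}

\smallskip
\emph{Step 3: the leading profile.}
For a function $V$ on $\Ob\times\T^N$ let $\langle V\rangle$ be its mean in $y$, and set
\[
\PP_y(V)=b^i(x,V)\partial_{y_i}V,\qquad \QQ(V)=b^i(x,V)\partial_{x_i}V-f(x,V).
\]
If $w(x)=V(x,x/\delta)$, then $\PP w-f(x,w)$ equals $\delta^{-1}\PP_y(V)+\QQ(V)$ evaluated at $(x,x/\delta)$. Since $\pi_xb^i$ is exact,
\begin{equation}\label{f:mean}
\pi_x\langle\PP_y(V)\rangle=0\qquad\text{for every }V.
\end{equation}

For small $z\in\R^m$ and $\eps\in\R$ we solve $\PP_y(v)=0$ in the form
\[
v(x,z,\eps,y)=z+\eps S_x\psi+(A^j)^T\partial_{y_j}\chi,\qquad\chi\text{ odd in }y .
\]
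Here $v$ is even, so $\PP_y(v)$ is odd. The derivative with respect to $\chi$ at the origin is the elliptic operator $A^i(A^j)^T\partial_{y_i}\partial_{y_j}$, which is invertible from odd $C^{2,\alpha}$ functions to odd $C^{\alpha}$ functions. The implicit function theorem gives a solution, which is smooth in all variables by elliptic regularity. We have $v=z$ for $\eps=0$, and $\partial_\eps v=S_x\psi$ at $(z,\eps)=0$.

Next we let $z$ depend on $x$, and consider the first-order quasilinear operator
\[
\mathcal H_\eps(z)=\pi_x\big\langle\QQ\big(v(x,z(x),\eps,y)\big)\big\rangle ,
\]
with values in the bundle $(E_x)$. We have $\mathcal H_\eps(0)=O(\eps^2)$, because $\pi_xf(x,0)=0$ and $\langle S_x\psi\rangle=0$. The operator $D=\mathcal H_0'(0)$ has symbol $\pi_xA^\nu$.

The Dirichlet problem for $DD^*$ is uniquely solvable. Indeed, let $\kappa$ be in its kernel. Then $\kappa$ is smooth, $D^*\kappa=0$, and $\kappa=0$ on $\partial\Omega$. The symbol of $D^*$ is injective, so all derivatives of $\kappa$ vanish on $\partial\Omega$. It is injective for complex $\nu\ne0$ as well. By the Nullstellensatz, as in \cite{Smi}, the differentiated equation then expresses locally all derivatives of $\kappa$ of some order as linear combinations of the lower ones. Uniqueness for ordinary differential equations along curves gives $\kappa=0$.

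The implicit function theorem for $\kappa\mapsto\mathcal H_\eps(D^*\kappa)$, with $\kappa\in C^{2,\alpha}$ vanishing on $\partial\Omega$, now yields $z_\eps=O(\eps^2)$ in $C^{1,\alpha}$ such that $\mathcal H_\eps(z_\eps)=0$. By elliptic regularity $z_\eps\in C^\infty(\Ob)$. Let $D_\eps=\mathcal H_\eps'(z_\eps)$. For small $\eps$ the Dirichlet problem for $D_\eps D^*$ is still uniquely solvable, so $D_\eps$ maps $C^\infty(\Ob;\R^m)$ \emph{onto} the smooth sections of $(E_x)$.

Put $V_0=v(x,z_\eps(x),\eps,y)$ and $J=\partial_zv(x,z_\eps(x),\eps,y)$. Then $V_0=\eps S_x\psi+O(\eps^2)$ in $C^1(\T^N)$, uniformly in $x$. With $\LL_x=\PP_y'(V_0)$, for all $\zeta\in C^\infty(\Ob;\R^m)$ we have
\begin{equation}\label{f:J}
\LL_x(J\zeta)=0,\qquad\pi_x\langle\QQ'(V_0)(J\zeta)\rangle=D_\eps\zeta .
\end{equation}

\smallskip
\emph{Step 4: the cell estimate.}
Let $\eps>0$ be small, and let $Z=db^i(x,V_0)(\cdot,\partial_{y_i}V_0)$, a $k\times m$ matrix of size $O(\eps)$. Then
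\[
\LL_x\dot v=\partial_{y_i}\big(b^i(x,V_0)\dot v\big)+Z\dot v,\qquad \LL_x^*\phi=-\partial_{y_i}\phi\,b^i(x,V_0)+\phi Z .
\]
Given a row $\lambda$, put $R=\sum_{j\le\ell}\eps^{j+1}\lambda R_j\in\NN(x)$. By \eqref{f:type}, $|R|\ge c\eps^{\ell+1}|\lambda^\perp|$. Hence \eqref{f:normal} gives $\lambda Z=\EE_R(S_x\psi)+O(\eps|R|)$, and by \eqref{f:univ}
\begin{equation}\label{f:Z}
\|\lambda Z\|_{L^\infty(Q)}+\eps^{\ell+1}|\lambda^\perp|\le C[\lambda Z]_x .
\end{equation}

Let $\phi\in H^1(Q)$ have mean $\lambda$, and test $\LL_x^*\phi$ with $S_x\eta$. Since $\int_Q\partial_i\phi\,A^iS_x\eta=0$ and $b^i(x,V_0)-A^i=O(\eps)$, Poincar\'e's inequality gives $[\lambda Z]_x\le C\|\LL_x^*\phi\|+C\eps\|\nabla\phi\|$, with norms in $L^2(Q)$. Together with \eqref{f:Z} and Poincar\'e's inequality again, this yields
\begin{equation}\label{f:cell}
\|\phi Z\|+\eps^{\ell+1}\|\phi^\perp\|\le C\|\LL_x^*\phi\|+C\eps\|\nabla\phi\|,
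\end{equation}
where $C$ is independent of $x$ and $\eps$.

If $\phi$ is periodic, ellipticity also gives $\|\nabla\phi\|\le C\|\LL_x^*\phi\|+C\|\phi Z\|$. So for small $\eps$ the periodic kernel of $\LL_x^*$ consists exactly of the constants in $E_x$. Inverting $\LL_x\LL_x^*$ on the orthogonal complement of this kernel, we can solve $\LL_xV=G$, smoothly in $(x,y)$, whenever $G$ is smooth and $\pi_x\langle G\rangle=0$.

\smallskip
\emph{Step 5: approximate solutions of any order.}
Let $V=V_0+\delta V_1+\dots+\delta^nV_n$, $n\geq1$, and expand $\delta^{-1}\PP_y(V)+\QQ(V)$ in powers of $\delta$. The coefficient of $\delta^{-1}$ vanishes. The coefficient of $\delta^j$ is $\LL_xV_{j+1}+G_j$, where $G_j$ depends on $V_0,\dots,V_j$. By \eqref{f:mean}, $\pi_x\langle G_j\rangle$ is the coefficient of $\delta^j$ in $\pi_x\langle\QQ(V)\rangle$.

For $j=0$ this is $\mathcal H_\eps(z_\eps)=0$. For $j\ge1$, by \eqref{f:J}, adding $J\zeta$ to $V_j$ leaves the previous coefficients unchanged and adds $D_\eps\zeta$ to $\pi_x\langle G_j\rangle$. Since $D_\eps$ is onto, we can make this mean vanish, and then solve $\LL_xV_{j+1}=-G_j$. In this way $w_\delta(x)=V(x,x/\delta)$ satisfies, for each integer $s\ge0$,
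\begin{equation}\label{f:res}
\|\PP w_\delta-f(x,w_\delta)\|_{H^s(\Omega)}\le C'\delta^{n-s}.
\end{equation}
Constants $C'$ may depend on $\eps,n,s$, but not on $\delta$.

\smallskip
\emph{Step 6: the linearized operator.}
Let $T_\delta$ be the linearization of $w\mapsto\PP w-f(x,w)$ at $w_\delta$. We claim that, for fixed small $\eps$ and all small $\delta$,
\begin{equation}\label{f:coer}
\|\phi\|_{H^1(\Omega)}\le C'\|T_\delta^*\phi\|_{L^2(\Omega)}\qquad\text{for all }\phi\in H^1_0(\Omega).
\end{equation}
With $V_0$ and $Z$ evaluated at $(x,x/\delta)$, we have
\[
T_\delta^*\phi=-\partial_i\phi\,b^i(x,V_0)+\delta^{-1}\phi Z+O\big(\delta|\nabla\phi|+|\phi|\big).
\]
Freezing the slow variable on a cube of side $\delta$ produces an error of the same kind. Extend $\phi$ by zero, apply the rescaled inequality \eqref{f:cell} on each cube of the grid $\delta\mathbb Z^N$ which meets $\Omega$, and sum the squares. With norms in $L^2(\Omega)$,
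\[
\delta^{-1}\|\phi Z\|+\delta^{-1}\eps^{\ell+1}\|\phi^\perp\|\le C\|T_\delta^*\phi\|+(C\eps+C'\delta)\|\nabla\phi\|+C'\|\phi\| .
\]
We combine this with G\aa rding's inequality $\|\nabla\phi\|\le C\|\partial_i\phi\,A^i\|+C\|\phi\|$ and absorb the small terms:
\begin{equation}\label{f:gard}
\|\nabla\phi\|+\delta^{-1}\|\phi^\perp\|\le C'\big(\|T_\delta^*\phi\|+\|\phi\|\big).
\end{equation}

If \eqref{f:coer} fails, there are $\delta\to0$ and $\phi_\delta\in H^1_0$ with $\|\phi_\delta\|=1$ and $\|T_\delta^*\phi_\delta\|\to0$. By \eqref{f:gard}, a subsequence converges in $L^2$ to a section $\phi\ne0$ of $(E_x)$. For smooth $\zeta$, the maps $\dot w_\delta=(J\zeta)(x,x/\delta)$ are bounded. By \eqref{f:J},
\[
T_\delta\dot w_\delta=G(x,x/\delta)+O(\delta),\qquad G=\PP_y''(V_0)(V_1,J\zeta)+\QQ'(V_0)(J\zeta).
\]
By \eqref{f:mean} and \eqref{f:J}, $\pi_x\langle G\rangle=D_\eps\zeta$. Therefore
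\[
0=\lim\int_\Omega\phi_\delta\,T_\delta\dot w_\delta\,dx=\int_\Omega\phi\,D_\eps\zeta\,dx .
\]
As $D_\eps$ is onto, $\phi=0$. This contradiction proves \eqref{f:coer}.

\smallskip
\emph{Step 7: exact solutions.}
Fix an integer $s>N/2$. The operators $T_\delta T_\delta^*$ are uniformly strongly elliptic, and the derivatives of order $j$ of their coefficients are $O(\delta^{-j-2})$. By \eqref{f:coer} and elliptic regularity for the Dirichlet problem, the right inverse
\[
I_\delta=T_\delta^*(T_\delta T_\delta^*)^{-1}\colon H^s\to H^{s+1}
\]
of $T_\delta$ has norm at most $C'\delta^{-\mu}$, where $\mu$ does not depend on $n$. Write
\[
\PP(w_\delta+e)-f(x,w_\delta+e)=\rho_\delta+T_\delta e+\mathcal M_\delta(e),
\]
where $\rho_\delta$ is the residual in \eqref{f:res}. Since $H^s$ is an algebra, after increasing $\mu$, again independently of $n$, we have
\[
\|\mathcal M_\delta(e)-\mathcal M_\delta(e')\|_{H^s}\le C'\delta^{-\mu}\big(\|e\|_{H^{s+1}}+\|e'\|_{H^{s+1}}\big)\|e-e'\|_{H^{s+1}}
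\]
for $e,e'$ small in $H^{s+1}$. Choose $n>s+3\mu+1$. For small $\delta$, the map $e\mapsto-I_\delta(\rho_\delta+\mathcal M_\delta(e))$ is a contraction of the ball of radius $\delta^{2\mu+1}$ in $H^{s+1}$. Its fixed point gives a solution $w=w_\delta+e$.

Here $e=T_\delta^*\phi$, where $\phi\in H^{s+2}\subset C^{2,\alpha}$ vanishes on $\partial\Omega$. The function $\phi$ solves a second-order quasilinear system with principal symbol $b^\nu(x,w)b^\nu(x,w_\delta)^T$, which is strongly elliptic. Hence $w$ is smooth on $\Ob$. Finally, $\|w\|_\infty\le C\eps$ for small $\delta$, and $\eps$ is arbitrarily small.
\end{proof}

\section{Semicontinuity results}\label{s:sc}

We start with the lower bounds. They follow from the chain rule, in the same way as in the scalar theory \cite{DL}.

\begin{proposition}\label{p:lower}
Let $u\in W^{1,1}(\Omega;\Ub)$.
\begin{itemize}
\item[(i)] If $p=1$, then $\Fb(u)\ge\int_{\Omega_0}\gb(x,u,\PP u)\,dx$.
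\item[(ii)] If $p>1$, then $\Fb(u)\ge\int_{\Omega_0}\min\{g(x,u,q):\ L(x,u)(q-\PP u)=0\}\,dx$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $u_n\to u$ in $L^1$, with $F(u_n)$ converging to a finite limit.

(i) We may assume that the measures $g(x,u_n,\PP u_n)\,dx$ converge weakly$^*$ to a measure $\mu\ge0$ in $\Omega$. For a row $\lambda\in\mathbb Q^k$, let $\Omega_\lambda$ be the open set of those $x\in\Omega_0$ such that $\lambda L(x,z)q<g^\infty(x,z,q)$ for all $z\in\Ub$ and $|q|=1$. The function $g^*(x,z,\lambda L(x,z))$ is finite and continuous on $\Omega_\lambda\times\Ub$, since the supremum defining it can be restricted locally to a bounded set. Young's inequality and Lemma \ref{l:cont} give
\[
\frac{d\mu}{dx}\ge\lambda L(x,u)\PP u-g^*\big(x,u,\lambda L(x,u)\big)\qquad\text{a.e.\ in }\Omega_\lambda .
\]
For fixed $x\in\Omega_0$, the multipliers $\lambda L(x,\cdot)$ with $x\in\Omega_\lambda$ are dense in the interior of $\mathcal K_x$ relative to $\mathcal C_x$. This interior contains $0$, because $g^\infty\ge c|q|$. By concavity, the supremum over these multipliers equals the one in \eqref{f:gbar}. Thus $d\mu/dx\ge\gb(x,u,\PP u)$ a.e.\ in $\Omega_0$.

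(ii) We may assume that $\PP u_n\rightharpoonup q$ in $L^p$. Lemma \ref{l:cont} gives $L(x,u)(q-\PP u)=0$ in $\Omega_0$. The integral of $g$ is lower semicontinuous under strong convergence in the second variable and weak convergence in the third \cite{Iof}, so $\lim F(u_n)\ge\int_\Omega g(x,u,q)\,dx$.
\end{proof}

\begin{theorem}[Linear growth]\label{t:lsc1}
Assume \textup{(b1)} and \textup{(g)} with $p=1$. Then $F$ is $L^1$ lower semicontinuous on $W^{1,1}(\Omega;\Ub)$ if and only if, for every $x\in\Omega$,
\[
r(x)=k\qquad\text{and}\qquad g^\infty\big(x,z,Y(x,z)^{-1}q\big)\ \text{does not depend on }z .
\]
\end{theorem}

\begin{proof}
If the condition holds, then $\Omega_0=\Omega$ and $\gamma=g^\infty$. Hence $\gb=g$, and Proposition \ref{p:lower} applies.

Conversely, let $F$ be lower semicontinuous. We always have $\gb\le g$. Suppose that $\gb<g$ at some $(x_0,z_0,q_0)\in\Omega\times U\times\R^k$. Since $\gb$ is upper semicontinuous, the strict inequality holds nearby. By (b1) there is $u\in\mathcal S$ with $u(x_0)=z_0$ and $\PP u(x_0)=q_0$. Theorem \ref{t:upper} then gives $\Fb(u)<F(u)$, a contradiction.

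So $g(x,z,q)=\gb(x,z,q)\le g(x,z,0)+\gamma(x,z,q)$, and therefore $g^\infty=\gamma$. As $g^\infty\ge c|q|$, the values of the multipliers span $\R^k$, that is, $r(x)=k$. By its definition, $\gamma(x,z,Y(x,z)^{-1}q)$ does not depend on $z$.
\end{proof}

\begin{theorem}[Superlinear growth]\label{t:lscp}
Assume \textup{(b2)} and \textup{(g)} with $p>1$. For a ball $B\Subset\Omega$, let $F_B$ be the integral \eqref{f:F} over $B$. The following are equivalent.
\begin{itemize}
\item[(i)] Every $F_B$ is $L^1$ lower semicontinuous on $W^{1,1}(B;\Ub)$.
\item[(ii)] Every $F_B$ is lower semicontinuous on $C^\infty(\overline B;U)$ under uniform convergence.
\item[(iii)] $r(x)=k$ for every $x\in\Omega$.
\end{itemize}
\end{theorem}

\begin{proof}
Proposition \ref{p:lower}(ii) shows that (iii) implies (i), and (i) implies (ii).

If (iii) fails, then by Lemma \ref{l:E} the minimum of $\dim E$ on $\Omega\times U$ is less than $k$. Near a minimum point $(x_0,z_0)$ the dimension is constant. By coercivity there is $q_0$ with $\Pi(x_0,z_0)q_0=0$ and $g(x_0,z_0,q_0)>g(x_0,z_0,0)$. Take a smooth $u$ with $u(x_0)=z_0$ and $\PP u(x_0)=q_0$, and set $f(x)=\Pi(x,u(x))\PP u(x)$. On a small ball $B$ centered at $x_0$, Theorem \ref{t:approx} gives smooth maps $w_n\to u$ uniformly with $\PP w_n=f$. Since $f(x_0)=0$, for $B$ small enough we have
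\[
\lim_nF_B(w_n)=\int_Bg(x,u,f)\,dx<F_B(u).
\]
So (ii) fails.
\end{proof}

\section{The relaxed functionals}\label{s:rel}

\begin{theorem}\label{t:rel1}
Assume \textup{(b1)}, \textup{(g)} with $p=1$, and $|\Omega\setminus\Omega_0|=0$. Then \eqref{f:main} holds, that is,
\[
\Fb(u)=\int_\Omega\gb(x,u,\PP u)\,dx\qquad\text{for all }u\in W^{1,1}(\Omega;\Ub).
\]
The assumption on $\Omega_0$ is satisfied if $b$ is analytic or independent of $x$.
\end{theorem}

\begin{proof}
Combine Theorem \ref{t:upper} and Proposition \ref{p:lower}(i). The last assertion was noted after \eqref{f:gram}.
\end{proof}

\begin{theorem}\label{t:relp}
Assume \textup{(b2)}, \textup{(g)} with $p>1$, and that $\dim E$ is constant on $\Ob\times U$. Then
\[
\Fb(u)=\int_\Omega\min\big\{g(x,u,q):\ L(x,u)(q-\PP u)=0\big\}\,dx\qquad\text{for all }u\in W^{1,p}(\Omega;\Ub).
\]
The assumption on $E$ is satisfied if $b$ is analytic and independent of $x$.
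\end{theorem}

\begin{proof}
By Lemma \ref{l:E}, which also gives the last assertion, $r$ is constant and $\Pi(x,z)$ is the projection onto the row space of $L(x,z)$. In this form $\Pi$ extends smoothly to $\Ob\times\Ub$. The lower bound is Proposition \ref{p:lower}(ii). For $u\in\mathcal S$ and $e\in C^\infty(\Ob;\R^k)$, Theorem \ref{t:approx} gives
\[
\Fb(u)\le\int_\Omega g\big(x,u,\PP u+(I-\Pi(x,u))e\big)\,dx .
\]
By density this holds for $u\in W^{1,p}(\Omega;\Ub)$ and $e\in L^p$. It remains to minimize over $e$.
\end{proof}

\begin{example}[The total variation of one pairing]
Let $k=1$, $b=b(z)$ and $g=|q|$, and assume that the $N\times m$ matrix $b$ has rank at least $2$ on $\Ub$. If the forms $b^1,\dots,b^N$ have no common integrating factor, then $\Fb\equiv0$. Otherwise there is exactly one positive integrating factor $\Lambda$ with $\sup_U\Lambda=1$, and
\[
\Fb(u)=\int_\Omega\Lambda(u)\,|\PP u|\,dx=\int_\Omega|\Div(B(u))|\,dx,\qquad dB^i=\Lambda b^i .
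\]
So $\int|\PP u|$ is lower semicontinuous if and only if $\PP u$ is itself the divergence of a composite function.
\end{example}

\begin{example}
Let $N=m=2$ and $U=(0,1)^2$. The pairing $\PP u=\partial_1u_1+e^{u_1+u_2}\partial_2u_2$ has the multiplier $e^{-z_1}$. Hence $\int|\PP u|^2$ is lower semicontinuous, whereas $\int|\PP u|$ relaxes to $\int e^{-u_1}|\PP u|$.

For $\PP u=\partial_1u_1+e^{u_1u_2}\partial_2u_2$, a multiplier must depend only on $z_1$, while its product with $e^{z_1z_2}$ must depend only on $z_2$. So $r=0$, and $\int|\PP u|^p$ relaxes to zero for every $p\ge1$. By Theorem \ref{t:approx}, every continuous map $\Ob\to\Ub$ is a uniform limit of smooth solutions of $\PP w=0$.
\end{example}

\begin{example}[The role of (b2)]\label{e:contact}
Let $N=3$, $m=2$ and
\[
\PP w=\partial_1w_2-\partial_2w_1+w_1\partial_3w_2-w_2\partial_3w_1 .
\]
Here $b^1=dz_2$, $b^2=-dz_1$ and $db^3\ne0$. Thus (b1) holds and $E=\{0\}$, and $\int|\PP w|$ relaxes to zero. On the other hand, $\PP w=0$ means that the fields $\partial_1+w_1\partial_3$ and $\partial_2+w_2\partial_3$ commute. The commutation of their local flows passes to any smooth uniform limit $u$, so that $\PP u=0$. This is the familiar holonomy obstruction for plane fields \cite{ET}. It shows that Theorem \ref{t:approx} is false under (b1) alone.
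\end{example}

Two questions remain. We do not know whether Theorem \ref{t:lscp} holds under (b1); by Example \ref{e:contact}, a proof could not go through Theorem \ref{t:approx}. We also have no formula, in the case of linear growth, for the relaxed energy of a $BV$ map with jumps. The conservation laws give a lower bound there, but a matching recovery sequence would have to join two distant states inside $U$, and the layers of Section \ref{s:layers} are not designed to do so.

\end{document}
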